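\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\reg}{\rho_{\mathrm{reg}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\SL}{SL}

\title[Symplectic fixed loci without quiver varieties]
{Symplectic fixed loci in Hilbert schemes of K3 surfaces, without quiver varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kamenova, Mongardi and Oblomkov showed that the locus fixed by a finite
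symplectic group of a K3 surface in its Hilbert scheme of points consists of
isolated points and manifolds of $K3^{[k]}$ type, counted by a theta series.
We give a short proof of this theorem. The theory of quiver varieties is
replaced by one Koszul complex computation and one application of Stokes'
theorem. The argument also covers generalized Kummer varieties.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a complex K3 surface, not necessarily projective, and let $G$ be a
finite group of automorphisms of $S$ preserving the holomorphic two-form
$\omega$. The points with non-trivial stabilizer form a finite set $P$. We
choose representatives $p_1,\dots,p_\ell$ of the orbits in $P$, with
stabilizers $G_1,\dots,G_\ell\subset\SL_2(\CC)$. The possible collections of
stabilizers were listed by Xiao \cite{Xiao}. Our subject is the fixed locus of
$G$ in the Hilbert scheme $S^{[n]}$, whose components are counted by a series
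depending only on $|G|$ and these stabilizers.

Let $\Gamma\subset\SL_2(\CC)$ be a non-trivial finite group, $Q$ its defining
representation, and $\rho_0,\dots,\rho_r$ its irreducible representations,
with $\rho_0$ trivial. On the representation ring $\Rep(\Gamma)$ let
$\langle\,,\rangle$ be the pairing for which the $\rho_j$ are orthonormal, and
put $(u,v)=\langle (Q-2)u,v\rangle$. With this form,
$M_\Gamma=\bigoplus_{j\ge1}\ZZ\rho_j$ is the root lattice of the singularity
$\CC^2/\Gamma$. Set
\[
\theta_\Gamma(q)=\sum_{m\in M_\Gamma}q^{\,\dim m-|\Gamma|(m,m)/2},\qquad
\Theta_G(q)=\prod_{i=1}^{\ell}\theta_{G_i}\bigl(q^{|G|/|G_i|}\bigr)
=\sum_{a\in\ZZ}\Theta_G[a]\,q^a .
\]
We reprove the main theorem of Kamenova, Mongardi and Oblomkov \cite{KMO}.

\begin{theorem}\label{thm:main}
Every irreducible component of $(S^{[n]})^G$ is a point or is deformation
equivalent to a Hilbert scheme of points on a K3 surface. For each $k\ge0$
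there are exactly
\[
N_k=\Theta_G[\,n-|G|k\,]
\]
components of dimension $2k$.
\end{theorem}

A pair $(X,G)$ is called \emph{standard} if it is deformation equivalent to a
pair $(S^{[n]},G)$ as above. The description carries over to such pairs.

\begin{theorem}\label{thm:standard}
If $(X,G)$ is a standard pair, the conclusions of Theorem~\ref{thm:main} hold
for $X^G$.
\end{theorem}

The two other theorems of \cite{KMO} on manifolds of $K3^{[n]}$ type combine
this statement with lattice criteria for a pair to be standard, which we do
not revisit.

There is also a version for an abelian surface $A$. Let
$\Sigma\colon A^{[n]}\to A$ be the sum map and $K_{n-1}(A)=\Sigma^{-1}(0)$.
We define $p_i$ and $G_i$ as before, and write $e^\gamma$, $\gamma\in A$, for
the basis of the group ring $\ZZ[A]$.

\begin{theorem}\label{thm:kummer}
Let $G\ne1$ be a finite group of symplectic automorphisms of $A$ which
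preserves $K_{n-1}(A)$ and contains no non-trivial translation. Let
$\gamma_i\in A$ be the sum of the points of the orbit $Gp_i$, and let
$b=\sum_{g\in G}g(0)$. Every component of $K_{n-1}(A)^G$ is a point or is of
$K3^{[k]}$ type, and the number of components of dimension $2k$ is the
coefficient of $e^{-kb}q^{n-|G|k}$ in
$\prod_i\theta_{G_i}\bigl(e^{\gamma_i}q^{|G|/|G_i|}\bigr)$.
\end{theorem}

If $G$ fixes the origin, then $b=0$ and this is the Kummer formula of
\cite{KMO}, except that we attach $(\dim\rho_j)\gamma_i$ rather than
$\gamma_i$ to the node $\rho_j$. The two agree for cyclic stabilizers.

The proof in \cite{KMO} rests on the work of Bryan and Gyenge
\cite[Section~5]{BG}, and we keep their picture: a general point of a component
is a rigid subscheme supported on $P$ together with $k$ free orbits. There, and
in the related work of Gyenge \cite{Gy} and Paegelow \cite{Pa}, the fixed loci
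in $(\CC^2)^{[n]}$ are identified with quiver varieties of affine type. To
count components along that route one needs the dimension of these varieties
\cite{Na94}, the criterion for their non-emptiness, which comes from
representations of Kac--Moody algebras \cite{Na98}, and their connectedness,
which is a theorem of Crawley-Boevey \cite{CB01}.

We use neither the identification nor these three results. A single identity,
Lemma~\ref{lem:hom}, detects the rigid subschemes, shows that their characters
determine them, and constructs them. Connectedness is not needed as an input:
we start from an arbitrary component, and Stokes' theorem forces its general
point to be rigid along $P$. As in the earlier proofs, the final passage from
bimeromorphic to deformation equivalent is Huybrechts' theorem.

The individual devices have precedents. The Euler characteristic in
Lemma~\ref{lem:hom} is a form of \cite[Lemma~1]{CB00}, and the uniqueness
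argument is modelled on Mukai's for rigid sheaves \cite{Mu}. The induction by
reflections is a version for ideals of the one used by Baumann and Kamnitzer
\cite{BK} for stable modules over preprojective algebras. Lemma~\ref{lem:point}
is an instance of the isotropy of fibres of symplectic resolutions, see
\cite{Ka}. We prove each of these in the form we need. Another approach to
fixed loci, through equivariant derived categories, is due to Beckmann and
Oberdieck \cite{BO}.

\section{Symplectic actions}\label{sec:background}

This section lists the general results that we use. Here and in
Section~\ref{sec:computations}, $S$ is either a K3 surface, or an abelian
surface on which $G\neq1$ acts without non-trivial translations. In both cases
the minimal resolution $Y$ of $S/G$ has trivial canonical bundle and no
holomorphic one-forms, so it is a K3 surface.

\subsection{Hilbert schemes}\label{ss:hilb}
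The following facts are classical, see \cite{Fo}, \cite[Section~6]{Be} and
\cite{Va}. The space $S^{[n]}$ is a connected compact K\"ahler manifold of
dimension $2n$, with tangent space $\Hom(\mathcal I_Z,\mathcal O_Z)$ at $Z$.
Near a disjoint union $Z_0\sqcup Z_1$ it is the product of neighbourhoods of
$Z_0$ and $Z_1$ in their own Hilbert schemes. The form
$\sum_i\mathrm{pr}_i^*\omega$ on $S^n$ induces a symplectic form $\sigma$ on
$S^{[n]}$. The class $[\sigma]$ is the pull-back of
$\sum_i\mathrm{pr}_i^*[\omega]\in H^2(S^n,\CC)^{\mathfrak S_n}=H^2(S^{(n)},\CC)$
under the Hilbert--Chow map $h\colon S^{[n]}\to S^{(n)}$.

\subsection{Fixed loci}\label{ss:fixed}
A finite group action is linear in suitable coordinates at a fixed point. Hence
$(S^{[n]})^G$ is smooth, with tangent spaces $(T_ZS^{[n]})^G$, and its
irreducible and connected components coincide. The invariant form $\sigma$ is
non-degenerate on each component, because invariant tangent vectors are
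$\sigma$-orthogonal to the other isotypic summands.

\subsection{The McKay form}\label{ss:mckay}
The numbers $-(\rho_i,\rho_j)$, $0\le i,j\le r$, form an extended Cartan matrix
of type ADE, with extending node $\rho_0$ \cite{McK}. We need only that
$(\,,)$ is symmetric, that $(\rho_j,\rho_j)=-2$ for all $j\ge0$, and that
$M_\Gamma$ is negative definite. The regular representation satisfies
$(Q-2)\reg=0$.

\subsection{Huybrechts' theorem}\label{ss:huy}
An irreducible symplectic manifold is a simply connected compact K\"ahler
manifold whose holomorphic two-forms are the multiples of a symplectic form.
Two bimeromorphic irreducible symplectic manifolds are deformation equivalent
\cite[Theorem~2.5]{Hu}.

\section{Computation of the components}\label{sec:computations}

We first classify the rigid ideals at one point of $P$, and then show that
collections of such ideals label the components.

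\subsection{Rigid ideals}
Let $\Gamma\ne1$ act on $R=\CC[x,y]$ with $\CC x\oplus\CC y=Q$. In this
subsection an \emph{ideal} means a $\Gamma$-invariant ideal $I$ containing a
power of $(x,y)$; we allow $I=R$. Its \emph{class} is $[R/I]\in\Rep(\Gamma)$.
For equivariant $R$-modules, $\hom$ and $\ext^1$ denote the dimensions of the
$\Gamma$-invariant parts of $\Hom_R$ and $\Ext^1_R$. We call $I$ \emph{rigid}
if $\hom(I,R/I)=0$. For $v\in\Rep(\Gamma)$ put
\[
w(v)=\rho_0+(Q-2)v,\qquad d(v)=2\langle\rho_0,v\rangle+(v,v).
\]

\begin{lemma}\label{lem:hom}
If $I$ is an ideal of class $v$ and $L$ is a finite-dimensional equivariant
$R$-module, then
\[
\hom(I,L)=\langle w(v),L\rangle+\hom(L,R/I).
\]
\end{lemma}

\begin{proof}
Put $V=R/I$ and $E=\Hom_\CC(V,L)$. The Koszul complex of the operators
$x\otimes1-1\otimes x$ and $y\otimes1-1\otimes y$ on $R\otimes V$ is an
equivariant free resolution of $V$, with terms $R\otimes\Lambda^iQ\otimes V$.
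Since $\Lambda^2Q$ is trivial, $\Ext_R^\bullet(V,L)$ is the cohomology of an
equivariant complex
\[
E\longrightarrow Q^*\otimes E\longrightarrow E
\]
whose last map is $(\phi,\psi)\mapsto[x,\psi]-[y,\phi]$. Under the trace
pairing, the annihilator of the image of this map consists of the linear maps
$L\to V$ commuting with $x$ and $y$. Thus $\Ext^2_R(V,L)^*=\Hom_R(L,V)$, and
the Euler characteristic of the invariant part of the complex is
\[
\hom(V,L)-\ext^1(V,L)+\hom(L,V)=\langle(2-Q)v,L\rangle .
\]
Applying $\Hom_R(-,L)$ to $0\to I\to R\to V\to0$ gives
\[
\hom(V,L)-\ext^1(V,L)+\hom(I,L)=\langle\rho_0,L\rangle .
\]
Subtract the first equation from the second.
\end{proof}

\begin{proposition}\label{prop:rigid}
Taking the class is a bijection from the rigid ideals to the zeros of $d$ in
$\Rep(\Gamma)$, and
$\sum_{I\text{ rigid}}q^{\dim R/I}=\theta_\Gamma(q)$.
\end{proposition}

\begin{proof}
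\emph{The zeros of $d$.} Every $v$ is uniquely $m+s\reg$ with $m\in M_\Gamma$
and $s\in\ZZ$, and then $(v,v)=(m,m)$ and $d(v)=2s+(m,m)$. So the zeros of $d$
are the classes $m-\frac12(m,m)\reg$. Their dimensions are the exponents in
$\theta_\Gamma$, and are bounded below because $M_\Gamma$ is negative definite.
It remains to prove the bijection.

\emph{Rigidity and uniqueness.} Let $I,J$ be ideals of the same class $v$. An
equivariant homomorphism $R/J\to R/I$ is determined by the image of $1$, which
is invariant. Hence $\hom(R/J,R/I)\le\langle\rho_0,v\rangle$, with equality if
$I=J$. Lemma~\ref{lem:hom} with $L=R/J$ now gives
\[
\hom(I,R/J)\le d(v),\qquad\text{with equality if } I=J.
\]
So $I$ is rigid if and only if $d(v)=0$. In that case the natural map
$I\to R/J$ vanishes, so $I\subset J$, and $I=J$ because the colengths agree.

\emph{Existence.} We show by induction on $\dim v$ that every zero $v$ of $d$
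is the class of an ideal. Note that $\dim w(v)=1$. Moreover $\det w(v)$ is
trivial, since $\det(Q\otimes U)=(\det U)^2$ for every representation $U$.

Suppose that no irreducible representation has negative multiplicity in $w(v)$.
Then $w(v)$ is a one-dimensional representation with trivial determinant, that
is, $w(v)=\rho_0$. Hence $(m,m)=(v,v)=0$, so $m=0$ and $v=0$. This is the class
of $R$.

Otherwise $\langle w(v),\rho\rangle=-t<0$ for some irreducible $\rho$. Put
$v'=v-t\rho$. From $(\rho,\rho)=-2$ we get
\[
d(v')=d(v)-2t\langle w(v),\rho\rangle-2t^2=0,\qquad
\langle w(v'),\rho\rangle=-t+2t=t .
\]
By induction $v'$ is the class of an ideal $I'$. Let $x$ and $y$ act on $\rho$
by zero. By Lemma~\ref{lem:hom} there are $t$ linearly independent equivariant
homomorphisms $I'\to\rho$, and by Schur's lemma they define a surjection
$I'\to\rho^{\oplus t}$. Its kernel is an ideal of class $v'+t\rho=v$.
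\end{proof}

\subsection{From rigid clusters to components}
A \emph{rigid cluster} of length $a\ge0$ is an isolated point of $(S^{[a]})^G$
which, as a subscheme, is supported on $P$. In linearizing coordinates at the
$p_i$, an invariant subscheme supported on $P$ is the same as a choice of an
ideal $I_i$ for each group $G_i$. Its length is $\sum_i[G:G_i]\dim R/I_i$, and
the tangent space to the fixed locus there is
$\bigoplus_i\Hom_R(I_i,R/I_i)^{G_i}$. As the fixed locus is smooth, the
subscheme is a rigid cluster exactly when all the $I_i$ are rigid. By
Proposition~\ref{prop:rigid},
\begin{equation}\label{eq:count}
\#\{\text{rigid clusters of length }a\}=\Theta_G[a].
\end{equation}

\begin{lemma}\label{lem:point}
Let $Z_0\in(S^{[a]})^G$. If all subschemes in some neighbourhood of $Z_0$ in
$(S^{[a]})^G$ are supported on $P$, then $Z_0$ is a rigid cluster.
\end{lemma}

\begin{proof}
Let $F$ be the component through $Z_0$, of dimension $2j$. The map $h|_F$ takes
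finitely many values near $Z_0$, so it is constant by the identity theorem.
By~\S\ref{ss:hilb} the form $\sigma|_F$ is exact, and by~\S\ref{ss:fixed} it is
non-degenerate. If $j>0$, then $(\sigma\wedge\bar\sigma)^j$ is an exact volume
form on the compact manifold $F$, contrary to Stokes' theorem.
\end{proof}

Let $Y^\circ=(S\setminus P)/G$, a Zariski open subset of $Y$, and let
$\pi\colon S\setminus P\to Y^\circ$ be the covering map. For a rigid cluster
$Z_0$ of length $n-|G|k$, with $k\geq 0$, put
\[
U(Z_0)=\bigl\{Z_0\sqcup\pi^{-1}(\xi)\ :\ \xi\in(Y^\circ)^{[k]}\bigr\}
\subset(S^{[n]})^G .
\]

\begin{proposition}\label{prop:components}
The assignment $Z_0\mapsto\overline{U(Z_0)}$ is a bijection from the rigid
clusters of length $n-|G|k$ to the $2k$-dimensional components of
$(S^{[n]})^G$. Each of these components is bimeromorphic to $Y^{[k]}$.
\end{proposition}

\begin{proof}
The invariant finite subschemes of $S\setminus P$ are exactly the
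$\pi^{-1}(\xi)$. Since $Z_0$ is isolated, the local product structure of
$S^{[n]}$ shows that $U(Z_0)$ is open in $(S^{[n]})^G$. It is isomorphic to the
Zariski open subset $(Y^\circ)^{[k]}$ of $Y^{[k]}$, so it is non-empty and
connected of dimension $2k$. In particular it lies in a single component.
Distinct clusters give disjoint sets. For the bijection it is therefore enough
to find, in every component $F$, a dense subset contained in one $U(Z_0)$.

Write each $Z\in F$ as $Z_0\sqcup Z_1$, with $Z_0$ supported on $P$ and $Z_1$
disjoint from $P$. Let $a$ be the least length of $Z_0$ that occurs, and let
$F^\circ\subset F$ be the locus where it is attained. The cycles having more
than $a$ points on $P$, counted with multiplicity, form a closed analytic
subset of $S^{(n)}$. Hence $F^\circ$ is Zariski open in $F$, and so is dense
and connected.

Take $Z_0\sqcup Z_1\in F^\circ$. If $Z_0'\in(S^{[a]})^G$ is close to $Z_0$, then
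$Z_0'\sqcup Z_1\in F$, and the minimality of $a$ forces $Z_0'$ to be supported
on $P$. By Lemma~\ref{lem:point}, $Z_0$ is a rigid cluster. Thus the disjoint
open sets $U(Z_0)$ cover the connected set $F^\circ$, and one of them contains
it. This proves the bijection, and shows that $F^\circ=U(Z_0)$.

We have obtained an isomorphism $F^\circ\cong(Y^\circ)^{[k]}$ between dense
Zariski open subsets of $F$ and $Y^{[k]}$. As $S$ need not be algebraic, we
check that the closure of its graph is analytic. Let $c$ be the composition
$Y^{[k]}\to(S/G)^{(k)}\to S^{(n)}$, where the second map sends the orbits of
$x_1,\dots,x_k$ to $h(Z_0)+\sum_j\sum_{g\in G}gx_j$. The graph lies in the
analytic set $\{(Z,\xi)\in F\times Y^{[k]}:h(Z)=c(\xi)\}$, and coincides with
it over the dense Zariski open set of reduced $\xi\subset Y^\circ$. Its closure
is therefore an irreducible component of this analytic set.
\end{proof}

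\begin{exam}
For $\Gamma=\{\pm1\}$ the induction in Proposition~\ref{prop:rigid} passes from
$(x,y)^j$ to $(x,y)^{j+1}$. The rigid ideals are thus the powers of the maximal
ideal, and $\theta_\Gamma(q)=\sum_{j\ge0}q^{j(j+1)/2}$. A symplectic involution
of a K3 surface has eight fixed points, so
\[
\Theta_{\ZZ/2}(q)=(1+q+q^3+q^6+\cdots)^8=1+8q+28q^2+64q^3+126q^4+\cdots .
\]
For $n=2$ we recover the familiar fixed locus: one K3 surface and $28$ points.
\end{exam}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All components are symplectic, hence of even dimension. By
Proposition~\ref{prop:components} and \eqref{eq:count}, there are
$\Theta_G[n-|G|k]$ of dimension $2k$. Let $F$ be one of them, with $k>0$. It is
a compact K\"ahler symplectic manifold bimeromorphic to $Y^{[k]}$. The
fundamental group and the space of holomorphic two-forms are bimeromorphic
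invariants of compact complex manifolds, and $Y^{[k]}$ is irreducible
symplectic \cite{Be}. So $F$ is irreducible symplectic too, and
by~\S\ref{ss:huy} it is deformation equivalent to $Y^{[k]}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:standard}]
Let $G$ act fibrewise on a smooth proper family. By local linearization its
fixed locus is smooth and proper over the base. By Ehresmann's theorem the
components of the fixed loci in nearby fibres correspond bijectively, and
corresponding components are deformations of one another. The statement thus
reduces to Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kummer}]
Sections~\ref{sec:background} and~\ref{sec:computations} include the case
$S=A$, so the proof of Theorem~\ref{thm:main} applies to $(A^{[n]})^G$. The
differential of $x\mapsto\sum_{g\in G}g(x)$ takes values in the vectors fixed by
the linear part of $G$, and the only such vector is zero. This map is therefore
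constant, equal to $b$. If a rigid cluster $Z_0$ has length $a_i$ at $p_i$, it
follows that $\Sigma$ equals $kb+\sum_ia_i\gamma_i$ on $U(Z_0)$, and hence on
its closure. So $K_{n-1}(A)^G$ is the union of the components with
$\sum_ia_i\gamma_i=-kb$. By Propositions~\ref{prop:rigid}
and~\ref{prop:components}, the stated coefficient counts them.
\end{proof}

\end{document}
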